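\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Blowup analysis at finite contrast]{Blowup Analysis at Finite Contrast for Inclusions of Arbitrary Convex Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two perfect conductors with partially flat boundaries are known to produce a bounded electric field, however small their distance $\eps$ is. We show that this fails for conductors of large finite conductivity $k$, and that no other convex shape restores it. For any two $C^{1,1}$ inclusions separated by a hyperplane, any $k\geq1$ and any dimension, we give a sharp pointwise bound for the field in the gap, with constants independent of $k$ and $\eps$. The bound is expressed through one positive solution of a Robin problem which involves only $k$ times the width of the gap. For partially flat inclusions the maximal field is of order $1+(k\eps+1/k)^{-1/2}$, so it blows up like $\eps^{-1/4}$ at $k=\eps^{-1/2}$. For every pair of inclusions there is a conductivity at which the maximal field is at least of order $|\ln\eps|^{1/2}$, and this rate is optimal.
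\end{abstract}

\section{Introduction and main results}

This paper asks whether the shape of two adjacent inclusions can keep the electric field between them bounded. The question comes from fiber-reinforced composites, in which damage starts in the narrow regions between fibers \cite{basl}. For perfect conductors the answer is yes: Ju, Li and Xu \cite{jlx} proved that a flat piece of common boundary suppresses the blowup. We prove that the answer is no, for every convex shape, once the conductivity $k$ of the inclusions may take all finite values. In particular, the perfect conductor is not the worst case. These facts follow from a sharp estimate which holds for all such shapes and all $k\geq1$.

For fixed $k$, the gradient is bounded independently of the distance $\eps$ between the inclusions. This is due to Bonnetier and Vogelius \cite{bv} for disks, to Li and Vogelius \cite{lv} for general shapes, and to Li and Nirenberg \cite{ln} for systems. For $k=\infty$ and strictly convex inclusions, the blowup rate is $\eps^{-1/2}$, $|\eps\ln\eps|^{-1}$ and $\eps^{-1}$ in dimensions $n=2$, $n=3$ and $n\geq4$; see Ammari, Kang and Lim \cite{akl} and Bao, Li and Yin \cite{bly}. Li and Vogelius asked how their bound depends on the ellipticity. For two disks this was answered in \cite{akl,aklll} and by Dong and Li \cite{dl}. For strictly convex elastic inclusions, Li and Zhang \cite{lz} recently obtained estimates which involve both the gap and the stiffness. We refer to \cite{dy} for a survey.

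For partially flat inclusions, the earlier work known to us deals with the extreme conductivities, and finds that flatness prevents blowup. Besides \cite{jlx}, see Chen, Li and Xu \cite{clx} for perfect conductors, Dong and Xu \cite{dx} for the $p$-Laplacian, and Dong, Yang and Zhu \cite{dyz} for insulators. Thus the field is bounded for each fixed $k$ and also for $k=\infty$. We shall see that it blows up in between.

We now describe the setting. Write $x=(x',x_n)$, and use primes for $(n-1)$-dimensional sets. Let $D\subset B_R\subset\mathbb R^n$, with $n\geq2$ and $R\geq1$, be a domain with $C^{2,\alpha}$ boundary, and fix $r_0\in(0,1]$. Two subdomains $D_1,D_2$ of $D$ with disjoint closures form an \emph{admissible pair} if they satisfy the interior and exterior ball conditions with radius $r_0$, lie at distance at least $r_0$ from $\partial D$, and
\begin{equation}\label{sep}
D_1\subset\{x_n>0\},\qquad D_2\subset\{x_n<0\}.
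\end{equation}
Any two disjoint convex inclusions satisfy \eqref{sep} in suitable coordinates, but convexity is not assumed. A constant is \emph{universal} if it depends only on $n,D,R,r_0$. The letters $C$ and $c$ denote large and small positive universal constants.

Let $\Omega=D\setminus\overline{D_1\cup D_2}$. Let $a=k$ in $D_1\cup D_2$ and $a=1$ in $\Omega$, where $1\leq k<\infty$. We study
\begin{equation}\label{main}
\begin{cases}
\Div(a\nabla u)=0&\mbox{in }D,\\
u=\varphi&\mbox{on }\partial D,
\end{cases}
\end{equation}
and the best constant in its gradient estimate,
$$\cM(k):=\sup\big\{\|\nabla u\|_{L^\infty(D)}:\ \|\varphi\|_{C^2(\partial D)}\leq1\big\}.$$

Set $f_1(x')=\inf\{t:(x',t)\in D_1\}$ and $f_2(x')=\sup\{t:(x',t)\in D_2\}$, with the usual conventions for the empty set. There are small universal constants $\delta_0\ll r_1\ll r_0$ such that, whenever $f_1(z')-f_2(z')\leq\delta_0$, we have in $B'_{r_1}(z')\times(-r_1,r_1)$
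\begin{equation}\label{graph}
D_1=\{x_n>f_1\},\quad D_2=\{x_n<f_2\},\quad |\nabla^2f_i|\leq C,\quad|\nabla f_i|\leq C|f_i|^{1/2}.
\end{equation}
The last inequality holds because the interior balls do not cross $\{x_n=0\}$. Define
$$\delta:=\min\{f_1-f_2,\delta_0\},\qquad \eps:=\min\delta .$$
Then $\sqrt\delta$ is Lipschitz on $\mathbb R^{n-1}$ with a universal constant, and $\delta=\delta_0$ for $|x'|\geq R$. When $\eps<\delta_0$, it is comparable to $\dist(D_1,D_2)$.

In the cylinder $\cQ=B'_{2R}\times(0,1)$, let $W$ solve
\begin{equation}\label{robin}
\begin{cases}
\Delta W=0&\mbox{in }\cQ,\\
\partial_nW=\dfrac{2W}{k\delta}&\mbox{on }B'_{2R}\times\{0\},\\
W=1&\mbox{on the rest of }\partial\cQ,
\end{cases}
\end{equation}
and put
\begin{equation}\label{mu}
\cC:=\int_{B'_{2R}}\frac{W(x',0)}{\delta(x')}\,dx',\qquad\mu(x'):=\frac{W(x',0)}{\cC\,\delta(x')}.
\end{equation}
The probability density $\mu$ describes how a unit current crosses a layer of resistance $\delta$ between two flat bodies of conductivity $k$.

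\begin{theorem}\label{thm1}
Let $(D_1,D_2)$ be admissible and $1\leq k<\infty$. The solution of \eqref{main} satisfies
\begin{equation}\label{upper}
|\nabla u(x)|\leq C\big(1+\mu(x')\big)\|\varphi\|_{C^2(\partial D)},\qquad x\in\Omega .
\end{equation}
Conversely, there is a universal integer $N$ with the following property. For every $z'$ with $\delta(z')<\delta_0$, there is a monomial $\varphi$ of degree at most $N$ for which
\begin{equation}\label{lower}
\frac{|u(z',f_1(z'))-u(z',f_2(z'))|}{\delta(z')}\geq c\,\mu(z')-C .
\end{equation}
Moreover,
\begin{equation}\label{twosided}
c\,\|\mu\|_{L^\infty}\leq\cM(k)\leq C\,\|\mu\|_{L^\infty}.
\end{equation}
\end{theorem}

\begin{remark}
As $k\to\infty$ with the inclusions fixed, $W\to1$ and $\mu\to\delta^{-1}/\int\delta^{-1}$. This gives back the three rates of \cite{bly} and the bound of \cite{jlx}. At the other end, $\mu\leq Ck^2$ for all shapes, by Lemma \ref{lemW} below.
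\end{remark}

Next we turn to partially flat inclusions. Let $\Sigma'\subset B'_R$ be a nonempty union of open balls of a fixed radius $\varrho_0$, for instance a $C^{1,1}$ domain. Put $d(x')=\dist(x',\Sigma')$ and assume that, for some $m\geq2$ and $\Lambda\geq1$,
\begin{equation}\label{flat}
\Lambda^{-1}(\eps+d^m)\leq\delta\leq\Lambda(\eps+d^m)\qquad\mbox{in }B'_{2R}.
\end{equation}
These are the gap profiles considered in \cite{jlx}, the main case being $m=2$.

\begin{theorem}\label{thm2}
Let $(D_1,D_2)$ be admissible, let \eqref{flat} hold, and set
$$\ell:=\min\big\{1,\ k\eps+k^{-1/(m-1)}\big\}.$$
Then, in every dimension and for every $k\geq1$,
\begin{equation}\label{flatup}
|\nabla u(x)|\leq\frac{C\|\varphi\|_{C^2(\partial D)}}{\sqrt{\ell+\dist(x',\partial\Sigma')}}\quad\mbox{in }\Omega,\qquad\quad c\,\ell^{-1/2}\leq\cM(k)\leq C\ell^{-1/2}.
\end{equation}
Here $c$ and $C$ depend also on $m,\Lambda,\varrho_0$. In particular, $\sup_k\cM(k)$ is of exact order $\eps^{-1/(2m)}$.
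\end{theorem}

\begin{remark}
For $m=2$, up to constant factors,
$$\cM(k)\approx\begin{cases}\sqrt k,&1\leq k\leq\eps^{-1/2},\\ (k\eps)^{-1/2},&\eps^{-1/2}\leq k\leq\eps^{-1},\\ 1,&k\geq\eps^{-1}.\end{cases}$$
So the bound of \cite{jlx} persists for $k\gtrsim1/\eps$, while at $k=\eps^{-1/2}$ the field is of order $\eps^{-1/4}$. The reason is that, for $1\ll k\ll1/\eps$, the two inclusions conduct like a single body with a crack ending at $\partial\Sigma'$. The current has an inverse square root singularity at this edge, which is cut off at the scale $\ell$.
\end{remark}

Finally, one may try to do better by another choice of shape, even one that depends on $\eps$. The next theorem gives the best that can be achieved.

\begin{theorem}\label{thm3}
There is a universal $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$.

$(i)$ For every admissible pair with $\min\delta=\eps$, there is $k\in[1,1/\eps]$ with
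$$\cM(k)\geq c\,|\ln\eps|^{1/2}.$$

$(ii)$ If $B_{10}\subset D$, there is an admissible pair of convex inclusions with $\min\delta=\eps$ for which
$$\cM(k)\leq C|\ln\eps|^{1/2}\qquad\mbox{for all }k\geq1.$$
\end{theorem}

\begin{remark}
The condition $B_{10}\subset D$ only fixes the unit of length. We do not treat $k<1$, two different conductivities, or inclusions which cannot be separated by a hyperplane.
\end{remark}

The model \eqref{robin} has a formal precedent. Batchelor and O'Brien \cite{bo} described the conduction between highly conducting spheres by an integral equation of the same type. Our task is to justify such a reduction pointwise, uniformly in the shape, the gap and the contrast. The proof of \eqref{lower} uses reciprocity and unique continuation, a device familiar from inverse problems which is also used for lower bounds in \cite{lz}.

The paper is arranged as follows. Section \ref{sec2} compares $u$ with $W$ and proves Theorem \ref{thm1}. In Section \ref{sec3} we build barriers for \eqref{robin} and prove Theorem \ref{thm2}. The same barriers give Theorem \ref{thm3} in Section \ref{sec4}.

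\section{Proof of Theorem \ref{thm1}}\label{sec2}

We use the following functions of $x'$:
$$\lambda=k\delta,\qquad q=\frac2\lambda,\qquad\rho=\max\Big\{\sqrt\delta,\frac1k\Big\},\qquad\tau=\frac\delta\rho=\min\{\sqrt\delta,\lambda\}.$$
We have $|\nabla\tau|\leq C$. Fix a small universal $c_0$ such that $\delta$, and hence $\lambda,\rho,\tau$, change by at most a factor $2$ on $B'_{4c_0\sqrt{\delta(z')}}(z')$. Where $\delta<\delta_0$, write
$$V(x')=V_u(x'):=u(x',f_1(x'))-u(x',f_2(x')).$$
Let $Z_s(z')=B'_s(z')\times(-s,s)$. The normal $\nu$ on $\partial D_i$ points out of $D_i$, and $|_+$ denotes the limit from $\Omega$. A \emph{solution} is an $H^1$ weak solution of $\Div(a\nabla u)=0$. We use the standard local H\"older and $C^{1,1/2}$ Schauder estimates for the Dirichlet and Neumann problems in $C^{1,1}$ domains \cite{gt,lie}.

For a cylinder $Q=B'\times(0,t)$, let $\partial^+Q$ be the union of its top and its side. We call $w\in H^1(Q)$ a \emph{Robin subsolution} if
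$$\int_Q\nabla w\cdot\nabla\phi+\int_{B'}qw\phi\,dx'\leq0\qquad\mbox{for all }\phi\geq0\mbox{ vanishing on }\partial^+Q.$$
Supersolutions are defined likewise, and the comparison principle holds since $q>0$. Let $W_Q$ be the Robin solution equal to $1$ on $\partial^+Q$, so that $W=W_{\cQ}$. The function $x_n$ is a Robin subsolution. The harmonic polynomial
$$P_{z'}(x):=|x'-z'|^2-(n-1)x_n^2$$
is a Robin supersolution, and it vanishes at $(z',0)$.

\subsection{Outline of the proof of Theorem \ref{thm1}}

We begin with two elementary lemmas.

\begin{lemma}\label{lem1}
Let $s\leq r_1$, and let $u$ be a solution in a ball $B_s(x)\subset D$ which meets at most one of $\partial D_1,\partial D_2$. Then, in each phase of $B_{s/2}(x)$,
$$\sup|u|+s\sup|\nabla u|+s^{3/2}[\nabla u]_{1/2}\leq C\fint_{B_s(x)}|u| .$$
\end{lemma}

\begin{lemma}\label{lemW}
$(i)$ We have $x_n\leq W\leq1$, $c\leq\cC\leq Ck$, and
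\begin{equation}\label{var}
\frac{2\cC}k=\min\Big\{\int_{\cQ}|\nabla w|^2+\int_{B'_{2R}}qw^2\,dx':\ w=1\mbox{ on }\partial^+\cQ\Big\}.
\end{equation}
If $\delta\leq t$ on a ball of radius $\varrho$ in $B'_{2R}$, then $\cC\geq c\varrho^{n-1}\min\{k,1/t\}$.

$(ii)$ If $Q=B'\times(0,t)$, $z'\in B'$ and $\tau(z')\leq t$, then $W_Q(z',0)\geq c\tau(z')/t$. In particular, $W(\cdot,0)\geq c\tau$.

$(iii)$ Let $|z'|\leq R$, $0<s\leq1$ and $\Lambda\geq1$. If
\begin{equation}\label{hopf}
\lambda(x')\leq\Lambda\big(\lambda(z')+|x'-z'|^2/s\big)\qquad\mbox{in }B'_s(z'),
\end{equation}
then
$$\frac{W(z',0)}{\lambda(z')}\leq\frac{C(\Lambda)}{s}\sup_{B'_s(z')\times(0,s)}W .$$
Condition \eqref{hopf} always holds with $s=1/k$ and a universal $\Lambda$. Consequently $\mu\leq C\min\{k^2,1/\delta\}$.
\end{lemma}

The local results concern solutions which satisfy
\begin{equation}\label{H}
|u|\leq H\ \mbox{ in }D_1\cup D_2,\qquad|u|\leq H+L\delta(x')\ \mbox{ in }\Omega,\qquad\mbox{where }0\leq L\leq kH .
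\end{equation}

\begin{prop}\label{prop1}
Given $\gamma\in(0,1]$, there are $\rho_*,\gamma',C>0$, depending only on $\gamma$ and universal constants, with the following property. Suppose that $\rho=\rho(z')\leq\rho_*$ and that $u$ is a solution satisfying \eqref{H} in $Z_{\gamma\rho}(z')$. Then, in $Z_{\gamma'\tau(z')}(z')$,
\begin{equation}\label{local}
|\nabla u|\leq\frac{CH}\rho\ \mbox{ in }D_1\cup D_2,\qquad\Big|\nabla u-\frac V\delta e_n\Big|\leq C\Big(\frac H\rho+L\Big)\ \mbox{ in }\Omega .
\end{equation}
\end{prop}

The next proposition is the central step. Put $K=2\sqrt n$ and
$$\mathcal P_r(z')=B'_{2Kr}(z')\times(-r,r).$$

\begin{prop}\label{prop2}
There is a universal $r_*>0$ with the following property. Let $r\leq r_*$, $k\geq1/r$ and $\delta(z')\leq r^2$, and let $u$ be a solution satisfying \eqref{H} in $\mathcal P_r(z')$. Then
\begin{equation}\label{cmpup}
|V(z')|\leq CHr^{-1}W(z',0).
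\end{equation}
If in addition $H=1$ and $u=\pm1$ on $\{x_n=\pm r\}$, then
\begin{equation}\label{cmplow}
V(z')\geq\tfrac12W(z',0).
\end{equation}
\end{prop}

The last ingredient determines the size of $H$.

\begin{lemma}\label{lemH}
Suppose that $-\Div(a\nabla u)=f$ in $D$ and $u=\varphi$ on $\partial D$, where $\|f\|_{L^\infty}+\|\varphi\|_{C^2}\leq1$. Then there is a constant $b$ such that
$$|u(x)-b|\leq\frac C{\cC}+C\dist(x,D_1\cup D_2)\qquad\mbox{in }D .$$
\end{lemma}

Since $\cC\leq Ck$, the lemma shows that $u-b$ satisfies \eqref{H} in the gap region with $H=C/\cC$ and $L=C$.

\begin{proof}[{\bf Proof of the upper bounds in Theorem \ref{thm1}}]
Let $\|\varphi\|_{C^2}\leq1$, so that $|u|\leq1$, and take $r=r_*$. If $k\leq1/r$, then $\|\nabla u\|_{L^\infty(D)}\leq C$. Indeed, near $\partial D$ this is the usual boundary estimate. In the interior it is the theorem of Li and Vogelius \cite{lv}, whose constant depends on the ellipticity and on the $C^{1,\alpha}$ character of the inclusions, but not on their distance.

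Let $k\geq1/r$ and $\Omega_*=\{\delta(x')\leq r^2,\ f_2\leq x_n\leq f_1\}$. Around each point of $\overline\Omega\setminus\Omega_*$, a ball of universal radius meets at most one of $\partial D_1,\partial D_2,\partial D$. There $|\nabla u|\leq C$ in both phases, by Lemma \ref{lem1} and the boundary estimate.

In $\Omega_*$ we apply Propositions \ref{prop1} and \ref{prop2} to $u-b$. By Lemma \ref{lemW}$(ii)$, $1/\rho=\tau/\delta\leq CW(\cdot,0)/\delta$. Therefore
\begin{equation}\label{neck}
|\nabla u|\leq\frac{|V|}\delta+C\Big(\frac H\rho+L\Big)\leq CH\frac{W(x',0)}{\delta(x')}+CL\qquad\mbox{in }\Omega_* .
\end{equation}
The same bound holds for the gradient on the inner side of $\partial D_i\cap\Omega_*$. With $H=C/\cC$ and $L=C$, this proves \eqref{upper}. Finally, $|\nabla u|$ is subharmonic in $D_i$, and $\|\mu\|_{L^\infty}\geq c$ because $\int\mu=1$. The upper bound in \eqref{twosided} follows.
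\end{proof}

The lower bounds are proved in Subsection \ref{sublow}.

\subsection{Proof of Lemmas \ref{lem1} and \ref{lemW}}

\begin{proof}[Proof of Lemma \ref{lem1}]
With a constant depending on $k$, and bounded for bounded $k$, this is the classical estimate for one interface. Consider all balls $B_t(y)$ with $B_{2t}(y)\subset B_s(x)$. Let $S_-$ be the supremum over these balls of
$$t^n\big(\sup|u|+t\sup|\nabla u|+t^{3/2}[\nabla u]_{1/2}\big),$$
taken on $B_t(y)\cap D_i$. Define $S_+$ in the same way with $B_t(y)\cap\Omega$. Both are finite. In $D_i$, $u$ solves a Neumann problem with data $k^{-1}\partial_\nu u|_+$. In $\Omega$, it solves a Dirichlet problem with data taken from $D_i$. The Schauder estimates give
$$S_-\leq C\big(\|u\|_{L^1(B_s(x))}+S_+/k\big),\qquad S_+\leq C\big(\|u\|_{L^1(B_s(x))}+S_-\big).$$
For large $k$ we absorb the term $S_+/k$.
\end{proof}

We shall use twice the auxiliary function
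$$\zeta_{z',s}(x):=s\Big(1-\frac{|x-(z',-s)|^2}{16s^2}\Big)_+^{8n+5}.$$
In $\{x_n\geq0\}$ we have $|x-(z',-s)|\geq s$. A direct computation shows that there $\zeta_{z',s}$ is supported in $B_{4s}(z',0)$, and
\begin{equation}\label{bump}
0\leq\zeta_{z',s}\leq s,\qquad|\nabla\zeta_{z',s}|\leq C,\qquad\Delta\zeta_{z',s}\geq\frac cs\mathbf 1_{B_{2s}(z',0)},\qquad\zeta_{z',s}(z',0)\geq cs .
\end{equation}
If $s\leq c_0\tau(z')$, then also $q\zeta_{z',s}\leq C$ on $\{x_n=0\}$.

\begin{proof}[Proof of Lemma \ref{lemW}]
$(i)$ Comparison gives $x_n\leq W\leq1$. The function $W$ is the minimizer in \eqref{var}, and testing its equation with $1-W$ shows that the minimum equals $\int qW=2\cC/k$. The competitor $\max\{x_n,|x'|/R-1\}$ gives $\cC\leq Ck$. If $\delta\leq t$ on a ball $B'$, then
$$|B'|\leq2\int_{B'}(1-W)^2+2\int_{B'}W^2\leq2\int_{\cQ}|\nabla W|^2+kt\int_{B'} qW^2\leq C(1+kt)\frac{\cC}k .$$
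This proves the last assertion. The choice $t=\delta_0$ gives $\cC\geq c$.

$(ii)$ Let $s=c_0\tau(z')$. By \eqref{bump}, $x_n+c\zeta_{z',s}$ is a Robin subsolution if $c$ is small. It is at most $2t$ in $Q$, hence at most $2tW_Q$.

$(iii)$ By \eqref{hopf}, $\psi=\lambda(z')+P_{z'}/s+x_n/\Lambda$ is a Robin supersolution in $Q=B'_s(z')\times(0,s/(2n\Lambda))$. On $\partial^+Q$ we have $\psi\geq c(\Lambda)s$. Thus $W\leq C(\Lambda)s^{-1}\psi\sup_QW$, and we evaluate at $(z',0)$. Since $\sqrt\delta$ is Lipschitz, \eqref{hopf} holds with $s=1/k$. This gives $W(z',0)\leq Ck^2\delta(z')$, and the bound for $\mu$ follows from $\cC\geq c$ and $W\leq1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

Here $Z_s=Z_s(z')$. In the bounds below, $\delta,\lambda,\rho,\tau$ denote the values at $z'$. We write $\|g\|_t=\sup|g|+t^{1/2}[g]_{1/2}$, and $K_0$ is a large universal constant.

\smallskip
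\noindent{\bf STEP 1.} Estimates below the scale $\tau$. Let $\delta<\delta_0/2$ and $K_0\delta\leq s\leq c_0\tau$. Let $u$ be a solution in $Z_s$, with $|u|\leq M$ in the inclusions and $|u|\leq M'$ everywhere, where $M\leq M'$. Put $A=M/s+M'/\lambda$. We claim that, in $Z_{s/2}$,
\begin{equation}\label{step1}
|\nabla u|\leq CA\ \mbox{ in }D_1\cup D_2,\qquad\Big|\nabla u-\frac{V(x')}{\delta(x')}e_n\Big|\leq C\Big(A+\frac{M'\delta}{s^2}\Big)\ \mbox{ in }\Omega .
\end{equation}
Each estimate in this step is taken on a cylinder smaller by $s/20$ than the preceding one.

{\bf STEP 1.1.} Lemma \ref{lem1}, on balls of radius $c\delta$, gives $\|\nabla u\|_\delta\leq CM'/\delta$ in $\Omega$. So the Neumann data $\psi=k^{-1}\partial_\nu u|_+$ of $u$ in $D_i$ satisfy $\|\psi\|_\delta\leq CA$. The H\"older estimate for bounded Neumann data yields
\begin{equation}\label{holder}
[u]_{1/2}\leq CAs^{1/2}\qquad\mbox{in }D_i .
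\end{equation}
Let $g_i(x')=u(x',f_i(x'))$. The Schauder estimate at the scale $\delta$, applied to $u$ minus a constant, now gives $\|\nabla g_i\|_\delta\leq CA(s/\delta)^{1/2}$.

{\bf STEP 1.2.} Suppose that $\|\nabla g_i\|_\delta\leq B$ for $i=1,2$, with $B\geq A$. We show that, for each $y'$,
\begin{equation}\label{gap}
\Big\|\nabla u-\frac{V(y')}{\delta(y')}e_n\Big\|_\delta\leq C\Big(B+\frac{M'\delta}{s^2}\Big)\qquad\mbox{in }\Omega\cap\{|x'-y'|<\delta\}.
\end{equation}
Let $p(x)=g_2(y')+V(y')(x_n-f_2(y'))/\delta(y')$. By \eqref{graph},
$$|V(y')|\,|\nabla f_i|/\delta(y')\leq CM/\sqrt\delta\leq CA.$$
Hence $|u-p|\leq CB|x'-y'|$ on the two walls of the gap. On $|x'-y'|=s/20$ we have $|u-p|\leq CM'$. The function $P_{y'}+4n\delta^2$ is harmonic, and it is at least $|x'-y'|^2+\delta^2$ in the gap. By the maximum principle,
$$|u-p|\leq C\Big(\frac B\delta+\frac{M'}{s^2}\Big)\big(P_{y'}+4n\delta^2\big).$$
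For $|x'-y'|\leq2\delta$, the right side is at most $C\delta(B+M'\delta/s^2)$. The boundary values of $u-p$ on the walls have gradient bounded by $CB$ in the norm $\|\cdot\|_\delta$. So \eqref{gap} follows from the Dirichlet Schauder estimate at the scale $\delta$.

{\bf STEP 1.3.} Use \eqref{gap} with $B=CA(s/\delta)^{1/2}$. By \eqref{holder} and $s\leq\sqrt\delta$, the function $V(x')/\delta(x')$ has $C^{1/2}$ seminorm at most $CAs^{1/2}/\delta$. Treating separately pairs of points at horizontal distance less than $\delta$ and at least $\delta$, we obtain
$$s^{1/2}[\nabla u]_{1/2}\leq C(As+M')/\delta\qquad\mbox{in }\Omega .$$
Divide by $k$ and recall that $s\leq\lambda$. This gives $\|\psi\|_s\leq CA$. The Neumann Schauder estimate at the scale $s$ then gives $\|\nabla u\|_s\leq CA$ in $D_i$. A second use of \eqref{gap}, with $B=CA$, proves \eqref{step1}.

\smallskip
\noindent{\bf STEP 2.} Local boundedness. If $\delta<\delta_0/4$, $s\leq c_0\tau$, and $u$ is a solution in $Z_s$, then
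\begin{equation}\label{step2}
\sup_{Z_{s/2}}|u|\leq C\fint_{Z_s}|u| .
\end{equation}
Let $S(t)=\sup_{Z_t}|u|$ and $s/2\leq t<t+\eta<s$. By the usual iteration lemma, it suffices to show that, for $x\in Z_t$,
\begin{equation}\label{abs}
|u(x)|\leq\tfrac12S(t+\eta)+C\eta^{-n}\|u\|_{L^1(Z_s)} .
\end{equation}
Let $K_1\geq2K_0$ be a large constant. If $\eta\leq K_1\delta$ or $|x_n|\geq\eta/4$, then \eqref{abs} follows from Lemma \ref{lem1} on a ball of radius $c(K_1)\eta$.

Otherwise, apply \eqref{step1} in $Z_\eta(x')$ with $M=M'=S:=S(t+\eta)$, so that $A\leq CS/\eta$. If $x\in\overline{D_i}$, averaging over $B_{\theta\eta}(x)\cap D_i$ gives
$$|u(x)|\leq C\theta S+C(\theta\eta)^{-n}\|u\|_{L^1(Z_s)}.$$
If $x\in\Omega$, then $u(x)$ differs from a convex combination of $g_1(x')$ and $g_2(x')$ by at most $CS\delta/\eta\leq CS/K_1$. Taking $\theta$ small and $K_1$ large proves \eqref{abs}.

\smallskip
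\noindent{\bf STEP 3.} Iteration from the scale $\rho$ to the scale $\tau$. Assume that $\sqrt\delta<1/k$, so that $\rho=1/k$ and $\tau=\lambda\leq\rho$. Let $B_s=B_s(z',0)$ and
$$\Psi_u(s)=\inf_{b\in\mathbb R}\frac1s\Big(\fint_{B_s}|u-b|^2\Big)^{1/2}.$$
We claim that, for $s\leq\gamma\rho$,
\begin{equation}\label{iter}
\Psi_u(s/4)\leq\Psi_u(s/2)+C\Big(\frac\tau s+\frac s\rho\Big)^{1/2}\Psi_u(s).
\end{equation}

In $B_{s/2}$ the equation reads $\Delta u=\Div F$, where $F=(1-1/k)\mathbf 1_{\Omega\cap B_{s/2}}\nabla u$. Caccioppoli's inequality gives $\int_{B_{s/2}}a|\nabla u|^2\leq Cks^n\Psi_u(s)^2$. Over $B'_s(z')$, the width of the gap is at most $C(\delta+s^2)$. By the Cauchy--Schwarz inequality in $x_n$,
$$\int\Big(\int|F|\,dx_n\Big)^2dx'\leq C(\tau+ks^2)s^n\Psi_u(s)^2 .$$
Let $w$ be the Newtonian potential with $\Delta w=\Div F$, so that $|w|\leq C|x|^{1-n}*|F|$. The $L^2(dx_n)$ norm of $|x|^{1-n}$ equals $C|x'|^{3/2-n}$, whose integral over $|x'|<s$ is $Cs^{1/2}$. Young's inequality, first in $x_n$ and then in $x'$, gives
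$$\|w\|^2_{L^2(B_{s/2})}\leq Cs(\tau+ks^2)s^n\Psi_u(s)^2 .$$
Now $u-w$ is harmonic in $B_{s/2}$. Expansion in spherical harmonics shows that $\Psi_{u-w}(s/4)\leq\Psi_{u-w}(s/2)$, and \eqref{iter} follows.

Let $\gamma_1=\min\{\gamma,c_0\}$. The sum of $(\tau/s+s/\rho)^{1/2}$ over dyadic $s\in[\gamma_1\tau,\gamma\rho]$ is bounded by a constant depending on $\gamma$. Iterating \eqref{iter}, we conclude that
\begin{equation}\label{step3}
\Psi_u(\gamma_1\tau)\leq C\Psi_u(\gamma\rho).
\end{equation}

\smallskip
\noindent{\bf STEP 4.} Conclusion. Since $\delta/\tau=\rho\leq\rho_*$, the condition $K_0\delta\leq s$ holds in both cases below if $\rho_*$ is small.

{\bf Case 1.} $\sqrt\delta\geq1/k$, so that $\tau=\rho=\sqrt\delta\leq\lambda$. Apply \eqref{step1} with $s=\gamma_1\rho$, $M=H$ and $M'=H+2L\delta$. Then $A\leq C(H/\rho+L/k)\leq CH/\rho$ and $M'\delta/s^2\leq C(H+L)$. This is \eqref{local}.

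{\bf Case 2.} $\sqrt\delta<1/k$. The gap in $Z_{\gamma\rho}$ has width at most $Ck^{-2}$, so \eqref{H} gives $|u|\leq CH$ there. By \eqref{step3} and \eqref{step2}, there is a constant $b$ with $|u-b|\leq CH\tau/\rho$ in $Z_{\gamma_1\tau/4}$. Apply \eqref{step1} to $u-b$, with $s=\gamma_1\tau/4$ and $M=M'=CH\tau/\rho$. Then $A\leq CH/\rho$ and $M'\delta/s^2\leq CH$. Proposition \ref{prop1} is proved.\qed

\subsection{Proof of Proposition \ref{prop2}}

On $B'_{2Kr}(z')$ we have $\tau\leq\rho\leq C_1r$, with $C_1$ universal. We use Proposition \ref{prop1} with $\gamma=1/C_1$, and take $r_*$ so small that it applies at every point of $\overline{B'_{Kr}(z')}$. Let $Q=B'_{Kr}(z')\times(0,r)$. The constants below do not depend on $r$.

\smallskip
\noindent{\bf STEP 1.} The equation for the odd part. Let $\sigma=c_1\tau$, where $c_1$ is a small universal constant. Define on $Q$
$$\Phi_1(x',t)=\big(x',\,t+f_1(1-t/\sigma)_+\big),\qquad\Phi_2(x',t)=\big(x',\,-t+f_2(1-t/\sigma)_+\big).$$
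For $t\geq\sigma$, these maps are the identity and the reflection in $\{x_n=0\}$. For $t<\sigma$, their derivatives differ from those of the identity and the reflection by at most $C(\sqrt\delta+\delta/\tau)\leq C\rho$. So for small $r_*$ they are bi-Lipschitz maps into $D_1$ and $D_2$.

Let $u_i=u\circ\Phi_i$. For $\phi$ vanishing on $\partial^+Q$,
$$\int_QA_i\nabla u_i\cdot\nabla\phi=\int_{B'_{Kr}(z')}\psi_i\phi\,dx',\qquad\psi_i=\frac{(-1)^i}k\,\nabla u|_+\cdot(-\nabla f_i,1),$$
where $|A_i-I|\leq C\rho\mathbf 1_{\{t<\sigma\}}$. By \eqref{local}, $|\nabla u_i|\leq CH/\rho$ for $t<\sigma$. Since $k\rho\geq1$ and $L\leq kH$, \eqref{local} also gives $|\psi_i-(-1)^iV/\lambda|\leq CH$. The function $U=u_1-u_2$ equals $V$ on the bottom of $Q$, and $|U|\leq2H$. It satisfies
\begin{equation}\label{odd}
\int_Q\nabla U\cdot\nabla\phi+\int qU\phi\,dx'=\int_QF\cdot\nabla\phi+\int e\phi\,dx',
\end{equation}
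where $|F|\leq CH\mathbf 1_{\{t<\sigma\}}$ and $|e|\leq CH$.

\smallskip
\noindent{\bf STEP 2.} Removal of the error terms. By Vitali's lemma, we can choose finitely many points $z_j'$, with $s_j=c_0\tau(z_j')$, such that the balls $B'_{s_j/2}(z_j')$ cover the base of $Q$ and the balls $B'_{4s_j}(z_j')$ have bounded overlap. If $c_1$ is small, the balls $B_{s_j}(z_j',0)$ cover the support of $F$. Write $F=\sum F_j$, with $F_j$ supported in the $j$-th ball and $|F_j|\leq CH$.

Let $\mathcal N$ be the Neumann function of the upper half space, and put
$$p_j(x)=\int\nabla_y\mathcal N(x,y)\cdot F_j(y)\,dy.$$
Then $p_j$ is continuous, $|p_j|\leq CHs_j$, and $|\nabla p_j|\leq CH$ outside $B_{3s_j/2}(z'_j,0)$. Let $\chi_j$ be a radial cutoff function, equal to $1$ on that ball and supported in $B_{2s_j}(z_j',0)$. Put $p=\sum\chi_jp_j$. Since $\partial_n\chi_j=0$ on the bottom,
$$\int_Q\nabla p\cdot\nabla\phi=\int_QF\cdot\nabla\phi-\int_Q\omega\phi,\qquad\omega=\sum_j(2\nabla\chi_j\cdot\nabla p_j+p_j\Delta\chi_j).$$
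Moreover,
$$|\omega|\leq CH\sum_js_j^{-1}\mathbf 1_{B_{2s_j}(z'_j,0)},\qquad|p|\leq CH\tau(x'),\qquad|qp|\leq CH .$$
Thus $U-p$ solves the Robin problem with interior source $\omega$ and boundary source $e-qp=O(H)$.

Let $\zeta=\sum_j\zeta_{z_j',s_j}$. By \eqref{bump}, $|\omega|\leq C_2H\Delta\zeta$ for a universal $C_2$. Also $0\leq\zeta\leq C\tau(x')$, and $|\nabla\zeta|+q\zeta\leq C$ on the bottom. Hence, for a large universal $C_3$, the functions
$$U^\pm=U-p\pm H(C_2\zeta+C_3x_n)$$
are a Robin subsolution ($U^+$) and a Robin supersolution ($U^-$). They satisfy $|U^\pm-U|\leq CHr$ in $Q$. By Lemma \ref{lemW}$(ii)$,
\begin{equation}\label{center}
|U^\pm(z',0)-V(z')|\leq CH\tau(z')\leq CHr\,W_Q(z',0).
\end{equation}

\smallskip
\noindent{\bf STEP 3.} Comparison. We have $\pm U^\pm\leq CHW_Q$ in $Q$. So \eqref{center} gives $|V(z')|\leq CHW_Q(z',0)$. Since $W\geq x_n$ and $K^2=4n$, the supersolution $P_{z'}/r^2+nW/r$ is at least $1$ on $\partial^+Q$. Therefore $W_Q(z',0)\leq nW(z',0)/r$, which proves \eqref{cmpup}.

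Under the additional hypotheses, $U=2$ on the top of $Q$ and $U\geq-2$ on its side. The function $P_{z'}/((n-1)r^2)$ is at least $-1$ on the top and at least $3$ on the side. Hence
$$U^-+\frac{P_{z'}}{(n-1)r^2}\geq(1-Cr)W_Q\qquad\mbox{in }Q .$$
By \eqref{center}, $V(z')\geq(1-Cr)W_Q(z',0)$. Since $W_Q\geq W$, we obtain \eqref{cmplow} for small $r_*$.\qed

\subsection{Proof of Lemma \ref{lemH}}

Let $B^i$ be a ball of radius $r_0/2$ whose double lies in $D_i$, and put $b=\fint_{B^1}u$. Extend $\varphi$ to a function supported near $\partial D$. The energy estimate then gives $\|u\|_{H^1(D)}\leq C$, so $|b|\leq C$.

Let $u_0=b$ on $D_1\cup D_2$, $-\Delta u_0=f$ in $\Omega$, and $u_0=\varphi$ on $\partial D$. For each ball $B_{r_0}(y)\subset D_i$, the function $C(r_0^{-n}-|x-y|^{-n})$ is a barrier for $\pm(u_0-b)$ in $\Omega$. Hence
$$|u_0-b|\leq C\dist(x,D_1\cup D_2),$$
and $g=\partial_\nu u_0|_+$ satisfies $|g|\leq C$. It remains to show that $v=u-u_0\in H^1_0(D)$ satisfies $|v|\leq C/\cC$. Its equation is
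\begin{equation}\label{eqv}
\int_Da\nabla v\cdot\nabla\phi=\int_{D_1\cup D_2}f\phi+\int_{\partial D_1\cup\partial D_2}g\phi,\qquad\phi\in H_0^1(D).
\end{equation}

\smallskip
\noindent{\bf STEP 1.} The energy. Put $\mathcal E=\int_Da|\nabla v|^2$ and $\bar v=\fint_{B^2}v$. Since $v$ has mean zero on $B^1$, Poincar\'e's inequality gives
\begin{equation}\label{poin}
\|v\|^2_{H^1(D_1)}+\|v-\bar v\|^2_{H^1(D_2)}\leq C\mathcal E/k,\qquad\bar v^2\leq C\mathcal E .
\end{equation}
Take a cutoff function $\chi(x',t)$ with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C$. We require that $\chi(x',0)=1$ where $\delta\leq\delta_0/2$, and that $\chi=0$ where $\delta=\delta_0$ or $t\geq r_1/2$. Let
$$w(x',t)=\chi\big(v(x',f_2-t)-v(x',f_1+t)\big)+(1-\chi)\bar v .$$
Then $w=\bar v$ on $\partial^+\cQ$, and $\int_{\cQ}|\nabla w|^2\leq C\mathcal E/k$ by \eqref{poin}. On the bottom, we use
$$V_v^2\leq\delta\int_{f_2}^{f_1}|\partial_nv|^2dx_n,$$
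together with the bound $q\leq C/k$ where $\chi\neq1$. This gives $\int qw^2\,dx'\leq C\mathcal E/k$. By \eqref{var}, $\cC\bar v^2\leq C\mathcal E$. As $\cC\leq Ck$, it follows that
$$\|v\|^2_{H^1(D_1\cup D_2)}\leq C\mathcal E/\cC.$$
On the other hand, \eqref{eqv} with $\phi=v$ gives $\mathcal E\leq C\|v\|_{H^1(D_1\cup D_2)}$. Thus $\|v\|_{H^1(D_1\cup D_2)}\leq C/\cC$. Since $|\Delta v|\leq1/k$ in $D_i$, we get $|v|\leq C/\cC$ on $B^1\cup B^2$.

\smallskip
\noindent{\bf STEP 2.} The maximum principle. Let $\Theta=0$ on $\overline\Omega$, and let $-\Delta\Theta=C_4\mathbf 1_{B^i}-1$ in $D_i$. By Hopf's lemma, we can fix a universal $C_4$ such that the normal derivative of $\Theta$ from inside $D_i$ is at most $-1$. Also $|\Theta|\leq C$. By \eqref{eqv}, the functions $\pm v+C\Theta/k$ are subsolutions of $\Div(a\nabla\cdot)=0$ in $D\setminus\overline{B^1\cup B^2}$. They vanish on $\partial D$. Hence $|v|\leq C/\cC+C/k\leq C/\cC$ in $D$.\qed

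\subsection{Proof of the lower bounds in Theorem \ref{thm1}}\label{sublow}

Fix $r=r_*$, decreasing it if necessary, and let $r'=r/8$. If $k<1/r'$ or $\delta(z')>r'^2$, then $\mu(z')\leq C$ by Lemma \ref{lemW}$(iii)$, and \eqref{lower} is trivial. So assume that $k\geq1/r'$ and $\delta(z')\leq r'^2$.

Let $\mathcal G$ be the Dirichlet Green function of $-\Div(a\nabla\cdot)$ in $D$, and put
$$G(y)=\frac{\cC}{W(z',0)}\Big(\mathcal G\big((z',f_1(z')),y\big)-\mathcal G\big((z',f_2(z')),y\big)\Big).$$
If $-\Div(a\nabla u)=f$ in $D$ and $u=\varphi$ on $\partial D$, then
\begin{equation}\label{green}
\frac{V_u(z')}{\delta(z')\mu(z')}=\int_DGf-\int_{\partial D}\varphi\,\partial_\nu G ,
\end{equation}
where $\nu$ is the outer normal of $D$. We have to bound the last integral from below for some monomial $\varphi$.

\smallskip
\noindent{\bf STEP 1.} An upper bound for $G$. Take $\varphi=0$ and $|f|\leq1$, with $f=0$ in $\mathcal P_{r'}(z')$. By Lemma \ref{lemH} and \eqref{cmpup}, the left side of \eqref{green} is bounded. Therefore
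\begin{equation}\label{Gup}
\|G\|_{L^1(D\setminus\mathcal P_{r'}(z'))}\leq C .
\end{equation}

\smallskip
\noindent{\bf STEP 2.} A lower bound for $G$. Let
$$E_\pm=\overline{B'_{2Kr}(z')}\times\{r\leq\pm x_n\leq2r\}.$$
Since $|f_i|\leq Cr^2$ on $B'_{3Kr}(z')$, these sets lie in $D_1$ and $D_2$, at distance at least $r/2$ from the interfaces. Let $w$ minimize $\int_Da|\nabla w|^2$ in $H_0^1(D)$ subject to $w=\pm1$ on $E_\pm$. Then $|w|\leq1$, and $-\Div(a\nabla w)=\pi_+-\pi_-$ with positive measures $\pi_\pm$ on $E_\pm$.

The masses of $\pi_\pm$ are the fluxes of $w$ through $\partial D_1$ and $\partial D_2$. The function $w$ is a solution in $\{|x_n|<r\}$, so \eqref{neck} holds for it with $H=1$ and $L=0$. On the rest of $\partial D_i$, Lemma \ref{lem1} gives $|\nabla w|\leq C$. Thus
$$\pi_\pm(E_\pm)\leq C+C\int_{B'_{2R}}\frac{W(x',0)}{\delta(x')}\,dx'\leq C\cC .$$
By \eqref{cmplow} and \eqref{green}, $\cC/2\leq\int G\,d(\pi_+-\pi_-)$. Hence
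\begin{equation}\label{Glow}
\sup_{E_+\cup E_-}|G|\geq c .
\end{equation}

\smallskip
\noindent{\bf STEP 3.} Unique continuation. Suppose that \eqref{lower} fails for all choices of $N$, $c$ and $C$. Then there are admissible pairs $(D_1^j,D_2^j)$, numbers $k_j$ and points $z_j'$ as above such that
$$\int_{\partial D}\varphi\,\partial_\nu G_j\to0\qquad\mbox{for every polynomial }\varphi .$$
Pass to a subsequence along which $z_j'$ converges and the boundaries $\partial D_i^j$ converge in $C^1$. The limit sets $D_i^\infty$ are connected and satisfy the same ball conditions. By \eqref{Gup}, we may assume that $G_j\to G_\infty$ locally uniformly away from the limit interfaces and the limit of $\mathcal P_{r'}(z_j')$. We may also assume convergence in $C^1$ up to $\partial D$. The harmonic function $G_\infty$ has zero Cauchy data on $\partial D$, so it vanishes near $\partial D$.

Let $y$ be a highest point of $\overline{D_1^\infty}$, so that $y_n\geq2r_0$. Every component of $D\cap\{x_n>y_n\}$ reaches $\partial D$, and $G_\infty$ is harmonic in this set. So $G_\infty=0$ there, and hence on the whole outer side of $\partial D_1^\infty$ in $B_{r_1}(y)$.

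By Lemma \ref{lem1}, the functions $G_j$ are bounded in $C^{1,1/2}$ on each side of $\partial D_1^j$ in $B_{r_1/2}(y)$, uniformly in $k_j$. Therefore $G_j$ and $\partial_\nu G_j|_+$ tend to zero on the interface near $y$. The Cauchy data from inside are $G_j$ and $k_j^{-1}\partial_\nu G_j|_+$, so they tend to zero as well. Thus $G_\infty=0$ in $D_1^\infty$ near $y$.

The set $\{x\in D_1^\infty:\dist(x,\partial D_1^\infty)>r/4\}$ is connected and lies in $\{x_n>r'\}$. So $G_\infty$ vanishes in it, and $\sup_{E_+^j}|G_j|\to0$. Starting from a lowest point of $\overline{D_2^\infty}$, we find in the same way that $\sup_{E_-^j}|G_j|\to0$. This contradicts \eqref{Glow}, and \eqref{lower} is proved.

Since $\mu\leq C$ where $\delta=\delta_0$, \eqref{lower} implies $\cM(k)\geq c\|\mu\|_{L^\infty}-C$. The choice $\varphi=x_1$ shows that $\cM(k)\geq c$. Together these give the lower bound in \eqref{twosided}.\qed

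\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{Outline of the proof of Theorem \ref{thm2}}

By Theorem \ref{thm1}, it remains to estimate $\mu$. We use the following two bounds, whose constants may depend on $\Lambda$ and $\varrho_0$.

\begin{prop}\label{prop3}
Let $0<\ell\leq1$ and $\Lambda\geq1$.

$(i)$ If $\lambda\leq\Lambda\ell$ on a ball $B'\subset B'_R$ of radius at least $\varrho_0$, then
$$W(x)\leq C\big(\ell+\dist(x,B'\times\{0\})\big)^{1/2}\qquad\mbox{in }\cQ .$$

$(ii)$ Let $|y'|=3R$, $|z'|\leq R$ and $\sigma(x')=|x'-y'|-|z'-y'|$. Suppose that
$$\lambda(z')\leq\Lambda\ell,\qquad\lambda\geq\frac{\sigma^2}{\Lambda\ell}\quad\mbox{in }B'_{2R}\cap\{\sigma\geq\ell\}.$$
Then $\|\mu\|_{L^\infty}\geq c\,\ell^{-1/2}$.
\end{prop}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
If $\ell=1$, then $k\eps\geq1/2$ or $k\leq2^{m-1}$. In the first case $\cC\geq c/\eps$, by Lemma \ref{lemW}$(i)$, so $\mu\leq C$. In the second case $\mu\leq Ck^2\leq C$. Since also $\|\mu\|_{L^\infty}\geq c$, \eqref{flatup} follows.

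Now let $\ell<1$. Then $k\eps<1$, so $\cC\geq ck$ and $\mu\leq CW(\cdot,0)/\lambda$. We also have $k\ell^{m-1}\geq1$. Since $\lambda\leq\Lambda\ell$ on $\Sigma'$, Proposition \ref{prop3}$(i)$ gives
\begin{equation}\label{Wflat}
W(x)\leq C\big(\ell+d(x')+x_n\big)^{1/2}.
\end{equation}
Fix $z'\in B'_R$ and put $s=\ell+\dist(z',\partial\Sigma')$. We claim that $W(z',0)/\lambda(z')\leq Cs^{-1/2}$. By \eqref{Wflat} and Lemma \ref{lemW}$(iii)$, it suffices to check either that $\lambda(z')\geq cs$, or that \eqref{hopf} holds at a scale comparable to $s$.

{\bf Case 1.} $d(z')\geq\ell$. Then $\lambda(z')\geq ck\,d(z')^m\geq c\,d(z')\geq cs$.

{\bf Case 2.} $z'\in\Sigma'$ and $\dist(z',\partial\Sigma')\geq\ell$. Then $\lambda$ is comparable to $k\eps$ on $B'_{s/2}(z')$, so \eqref{hopf} holds at the scale $\min\{s/2,1\}$.

{\bf Case 3.} $\dist(z',\partial\Sigma')<\ell$, so that $s\leq2\ell$. If $k\eps\geq\ell/2$, then $\lambda(z')\geq cs$. Otherwise $k\ell^{m-1}\leq2^{m-1}$. In $B'_\ell(z')$ we then have
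$$\lambda(x')\leq C\big(\lambda(z')+k|x'-z'|^m\big)\leq C\big(\lambda(z')+|x'-z'|^2/\ell\big),$$
which is \eqref{hopf}.

The claim and Theorem \ref{thm1} give the upper bounds in \eqref{flatup}.

For the lower bound, fix $y'$ with $|y'|=3R$, and let $z'$ be a point of $\overline{\Sigma'}$ farthest from $y'$. Then $\lambda(z')\leq\Lambda\ell$ and $d\geq\sigma$. Where $\sigma\geq\ell$, we get $\lambda\geq ck\sigma^m\geq c\sigma^2/\ell$. So Proposition \ref{prop3}$(ii)$ and \eqref{twosided} give $\cM(k)\geq c\ell^{-1/2}$.

Finally, the minimum of $\ell$ over $k$ is of order $\eps^{1/m}$, and it is reached, up to a constant factor, at $k=\eps^{-(m-1)/m}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}

Our barriers are averages of the classical potentials of charged disks. For a center $y'$ and a radius $\varrho$, let $\xi=\xi(x)\geq0$ be the ellipsoidal coordinate, that is, the larger root of
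\begin{equation}\label{xi}
\xi^2-\big(|x'-y'|^2-\varrho^2+x_n^2\big)\xi-\varrho^2x_n^2=0,
\end{equation}
and set
$$h_\varrho(x)=\int_0^{\xi(x)}t^{-1/2}(\varrho^2+t)^{-(n-1)/2}\,dt .$$
This function is harmonic in $\{x_n>0\}$. It is continuous and locally $H^1$ up to $\{x_n=0\}$, and it vanishes on the disk $B'_\varrho(y')$. On $\{x_n=0\}$,
\begin{equation}\label{dh}
\partial_nh_\varrho=2\varrho^{2-n}\big(\varrho^2-|x'-y'|^2\big)^{-1/2}\ \mbox{ in the disk},\qquad\partial_nh_\varrho=0\ \mbox{ outside}.
\end{equation}
Below, $\varrho$ stays in a fixed compact subset of $(0,\infty)$, $|y'|\leq3R$, and $x\in\cQ$. Then $h_\varrho$ is comparable to $\sqrt\xi$. With $s=|x'-y'|-\varrho$, \eqref{xi} gives
\begin{equation}\label{hsize}
c\Big(s_++\frac{x_n^2}{|s|+x_n}\Big)\leq h_\varrho^2\leq C(s_++x_n).
\end{equation}

\begin{proof}[Proof of $(i)$]
Let $B'=B'_\varrho(y')$. Since $W\leq1$, we may assume that $\ell\leq\varrho/2$. Put
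$$\psi=\frac1\ell\int_{\varrho-\ell}^\varrho h_t\,dt+J\sqrt\ell .$$
By \eqref{dh}, $\partial_n\psi\leq C\ell^{-1/2}\mathbf 1_{B'}$ on the bottom, while $q\psi\geq2J\Lambda^{-1}\ell^{-1/2}$ on $B'$. So $\psi$ is a Robin supersolution if $J$ is large. By \eqref{hsize}, $\psi\geq c$ on $\partial^+\cQ$. Hence $W\leq C\psi$, and \eqref{hsize} gives the assertion.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Since $\|\mu\|_{L^\infty}\geq c$, we may assume that $\ell$ is small. Let $\varrho=|z'-y'|\in[2R,4R]$, and note that $\sigma\leq3R$ on $B'_{2R}$. For $J\geq1$ with $J\ell\leq R$, put
$$\psi=h_{\varrho+J\ell}+J\ell\int_{J\ell}^{6R}h_{\varrho+t}\,\frac{dt}{t^2}.$$
The total weight in this superposition is at most $2$. On the bottom, $\psi=0\leq\partial_n\psi$ where $\sigma\leq J\ell$. Where $\sigma>J\ell$, \eqref{dh} and \eqref{hsize} give
$$\partial_n\psi\geq cJ\ell\int_\sigma^{2\sigma}\frac{dt}{t^2\sqrt{t-\sigma}}\geq cJ\ell\sigma^{-3/2},\qquad q\psi\leq\frac{2\Lambda\ell}{\sigma^2}\,C\sigma^{1/2},$$
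with $c$ and $C$ independent of $J$. Fix $J$ so large that $\psi$ is a Robin subsolution. Since $\psi\leq C$ in $\cQ$, comparison and \eqref{hsize} yield
\begin{equation}\label{Wlow}
W(z',\ell)\geq c\,h_{\varrho+J\ell}(z',\ell)\geq c\sqrt\ell .
\end{equation}

Let $S=\sup W(\cdot,0)/\lambda$. Let $W_1$ be the single layer potential in the upper half space with $\partial_nW_1=qW\mathbf 1_{B'_1(z')}$ on $\{x_n=0\}$. Then $\partial_nW_1$ is a Poisson integral, so $|\partial_nW_1|\leq2S$. Also $|W_1|\leq CS$ in $B_1(z',0)$. The difference $W-W_1$ extends by even reflection to a harmonic function in $B_1(z',0)$. Therefore $|\partial_nW|\leq C(1+S)$ in the upper half of $B_{1/2}(z',0)$, and
$$W(z',\ell)\leq S\lambda(z')+C(1+S)\ell\leq C(1+S)\ell .$$
With \eqref{Wlow}, this gives $S\geq c\ell^{-1/2}$ for small $\ell$. Finally, $\|\mu\|_{L^\infty}=kS/\cC\geq cS$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

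Write $T=|\ln\eps|$. The gap grows from $\eps$ to $\delta_0$ within a bounded distance. So somewhere it must grow at an exponential rate of order $T$, and a suitable $k$ places the edge of the conducting zone at that point. The best shape spreads this growth evenly.

\subsection{The lower bound}

Fix $y'$ with $|y'|=3R$ and put $\ell=8R/T$. Let $z'$ minimize
$$\delta(x')\exp(-|x'-y'|/\ell)$$
over $\overline{B'_{2R}}$. On this ball, $|x'-y'|$ varies by at most $4R$. Comparing with a point where $\delta=\eps$, we find
$$\delta(z')\leq\eps e^{4R/\ell}=\sqrt\eps.$$
For small $\eps$ this is less than $\delta_0$, so $|z'|\leq R$. Choose $k=\ell/\delta(z')$, which lies in $[1,1/\eps]$ for small $\eps$. Then $\lambda(z')=\ell$. With $\sigma$ as in Proposition \ref{prop3}$(ii)$, the minimality of $z'$ gives
$$\lambda\geq\ell e^{\sigma/\ell}\geq\sigma^2/\ell\qquad\mbox{where }\sigma\geq0 .$$
By that proposition and \eqref{twosided}, $\cM(k)\geq c\ell^{-1/2}\geq c\sqrt T$. This proves $(i)$.

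\subsection{An optimal shape}

Define $g\in C^{1,1}([0,\infty))$ by
$$g=\eps\ \mbox{ on }[0,1],\qquad g''=\min\{T^2g,1\}\ \mbox{ on }(1,\infty).$$
Thus $g(t)=\eps\cosh(T(t-1))$ for $t\geq1$ until $g$ reaches $T^{-2}$, which happens before $t=3$. After that, $g''=1$. Multiplying $g''\leq T^2g$ by $g'$ and integrating, we see that $0\leq g'\leq Tg$.

Let $D_1$ be the union of all open unit balls contained in the convex set $\{g(|x'|)/2<x_n<4\}$, and let $D_2$ be its mirror image. These sets are convex and lie in $B_9$. The Hessian of $g(|x'|)$ lies between $0$ and $I$, so the lower boundary of $D_1$ is the graph of $g(|x'|)/2$ wherever $g\leq1$. Hence the pair is admissible, and $\delta=\min\{g(|x'|),\delta_0\}$.

If $k\eps\geq1$ or $k\leq1/\delta_0$, then $\mu\leq C$ by Lemma \ref{lemW}, as in the proof of Theorem \ref{thm2}. Otherwise $\cC\geq ck$, so $\mu\leq CW(\cdot,0)/\lambda$. In this case put
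$$\ell=\max\{1/T,\ k\eps,\ 1/k\}\leq1 .$$
Let $t_*\in[1,5]$ be the largest number with $kg(t_*)=\ell$, and let $d=(|x'|-t_*)_+$. Since $\lambda\leq\ell$ on $B'_{t_*}$, Proposition \ref{prop3}$(i)$ gives
$$W\leq C(\ell+d+x_n)^{1/2}.$$

{\bf Case 1.} $|x'|\geq t_*$. For $t>t_*$ we have $kg''\geq\min\{T^2\ell,k\}\geq1/\ell$. Hence $kg(|x'|)\geq\ell+d^2/(2\ell)$. Since also $k\delta_0\geq1$, we get $\lambda\geq c(\ell+d)$. Thus $\mu(x')\leq C\ell^{-1/2}$.

{\bf Case 2.} $|x'|<t_*$. If $\ell=k\eps$, then $\lambda\geq\ell$, and again $\mu(x')\leq C\ell^{-1/2}$. Otherwise \eqref{hopf} holds with $s=\ell$. Indeed, it always holds for $s=1/k$, and it holds for $s=1/T$ because $g'\leq Tg$. Lemma \ref{lemW}$(iii)$ then gives $\mu(x')\leq C\ell^{-1/2}$.

In all cases $\mu\leq C\sqrt T$. By \eqref{twosided}, this proves $(ii)$ and completes the proof of Theorem \ref{thm3}.\qed

\end{document}
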